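\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\w}{\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\halt}{\emptyset'}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\conc}{{}^\frown}
\newcommand{\fin}{\texttt{fin}}
\newcommand{\inff}{\texttt{inf}}
\newcommand{\CC}{\mathcal C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Almost Everywhere Domination and Minimal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the minimal pair problem for the almost everywhere dominating, or LR-hard, computably enumerable degrees. There is no such pair: a single superhigh c.e.\ set is computable from every LR-hard c.e.\ set, and the LR-hard c.e.\ degrees form a filter. In contrast, every $\Delta^0_2$ set which is not LR-hard is LR-reducible to both halves of some minimal pair of c.e.\ sets.
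\end{abstract}

\maketitle

\section{Introduction}

Dobrinen and Simpson \cite{DS} called a set $A$ \emph{almost everywhere dominating} if for almost every oracle $X$, each $X$-computable function is dominated by an $A$-computable one. Kjos-Hanssen, Miller and Solomon \cite{KMS} proved that these are exactly the \emph{LR-hard} sets: those $A$ such that every set which is Martin-L\"of random relative to $A$ is random relative to $\halt$. For a computably enumerable (c.e.) set $A$, this says that $\halt$ is $K$-trivial relative to $A$ \cite{Nies}. Such sets can be incomplete \cite{CGM}, but they are always \emph{superhigh}, meaning that $\emptyset''\le_{\mathrm{tt}}A'$ \cite{Simpson}.

Is there a minimal pair of LR-hard c.e.\ sets? Lachlan \cite{Lachlan} built a minimal pair of high c.e.\ sets, and Ng \cite{Ng} a minimal pair of superhigh ones. Barmpalias and Montalb\'an \cite{BM} showed in 2007 that an LR-hard c.e.\ set can be half of a minimal pair. Whether both halves can be LR-hard has remained open; see the discussion in \cite{DG}.

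The best result towards a negative answer comes from \emph{strong jump-traceability}. On the c.e.\ sets this lowness notion is strictly stronger than $K$-triviality \cite{CDG}. Ku\v{c}era and Nies \cite{KN} and Greenberg and Turetsky \cite{GT} identified it, for c.e.\ sets, with computability from a Demuth random set. The associated highness notion is \emph{SJT-hardness}: a set $A$ is SJT-hard if for every computable order function $h$, every $\halt$-partial computable function has an $A$-c.e.\ trace bounded by $h$ (see \cite{GNT}). Every SJT-hard c.e.\ set is LR-hard, by a relativisation of the proof in \cite{CDG}. Downey and Greenberg \cite{DG} constructed a noncomputable c.e.\ set computable from all SJT-hard c.e.\ sets. This showed that the pseudo-jump inversion theorem of Jockusch and Shore \cite{JS} cannot be combined with upper cone avoidance. They observed that their argument needs traces of size about $\log\log n$, whereas LR-hardness supplies traces of logarithmic size, and they left the LR-hard case open. We settle it.

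\begin{theorem}\label{thm:bound}
There is a superhigh c.e.\ set which is computable from every LR-hard c.e.\ set. In particular, there is no minimal pair of almost everywhere dominating c.e.\ degrees.
\end{theorem}

Theorem \ref{thm:bound} contains the theorem of Downey and Greenberg. It shows that cone avoidance already fails for the pseudo-jump operator given by the construction of a noncomputable $K$-trivial set. (We understand that a superhigh lower bound for the smaller class of SJT-hard c.e.\ sets was announced by Diamondstone, Downey, Greenberg and Turetsky; see the survey \cite{GTsurvey}.)

The proof takes from \cite{DG} the idea of promoting a follower each time that it fails to obtain simultaneous permission. However, it does not force changes in the given sets, and it does not use their traces. The new observation is that the randomness of $\Omega^{\halt}$ pays for all but finitely many of the promotions. As a result the argument is short, and its requirements do not interact.

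For two sets, the common lower bound can be much larger. Nies \cite{Nies} showed that the $K$-trivial degrees form an ideal, and we obtain the dual statement.

\begin{theorem}\label{thm:filter}
Any two LR-hard c.e.\ sets compute a common LR-hard c.e.\ set. Thus the almost everywhere dominating c.e.\ degrees form a filter in the c.e.\ degrees. This filter has no least element.
\end{theorem}

By the last assertion, ``superhigh'' cannot be replaced by ``LR-hard'' in Theorem~\ref{thm:bound}. That assertion belongs to the study of the Turing degrees inside an LR degree, carried out by Barmpalias, Lewis and Stephan \cite{BLS}. We include a proof of it, but claim novelty only for the filter property.

Finally, we determine how far the hypothesis of Theorem \ref{thm:bound} can be relaxed. In terms of prefix-free complexity, $A$ is LR-hard if and only if $K^A\le K^{\halt}+O(1)$. For a function $F\colon\w\to\w$, let
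\[ \CC_F=\{A : A\text{ is c.e.\ and }K^A\le F+O(1)\}. \]
Call $F$ \emph{right-c.e.\ in $\halt$} if $\{(x,k):F(x)\le k\}$ is $\Sigma^0_2$.

\begin{theorem}\label{thm:sharp}
Let $F$ be right-c.e.\ in $\halt$. If $F(x)-K^{\halt}(x)\to\infty$, then $\CC_F$ contains a minimal pair. Otherwise, every member of $\CC_F$ is LR-hard.
\end{theorem}

For example, $\CC_F$ contains a minimal pair when $F=K^{\halt}+h\circ K^{\halt}$, however slowly the computable order function $h$ grows. Taking $F=K^B$, and using Facts \ref{fact:LK} and \ref{fact:weak} below, we see that the common lower bound characterises LR-hardness.

\begin{corollary}
The following are equivalent for a $\Delta^0_2$ set $B$.
\begin{enumerate}
\item $B$ is LR-hard.
\item Some noncomputable set is computable from every c.e.\ set $A\ge_{\LR}B$.
\item No two c.e.\ sets $A_0,A_1\ge_{\LR}B$ form a minimal pair.
\end{enumerate}
\end{corollary}

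Section \ref{sec:defs} contains the tools. Sections \ref{sec:bound}, \ref{sec:filter} and \ref{sec:sharp} treat the three theorems in turn, and can be read independently of each other.

\section{Definitions of LR-hardness and related notions}\label{sec:defs}

For background we refer to \cite{DH}. A \emph{minimal pair} is a pair of noncomputable sets such that every set Turing reducible to both is computable.

\begin{definition}
We write $B\le_{\LR}A$ if every set which is Martin-L\"of random relative to $A$ is Martin-L\"of random relative to $B$. A set $A$ is \emph{LR-hard} if $\halt\le_{\LR}A$.
\end{definition}

For $\mu\colon\w\to[0,\infty)$ and $S\subseteq\w$, let $\mu(S)=\sum_{y\in S}\mu(y)$. We abbreviate $\mu([x,y))$ by $\mu[x,y)$, and call $\mu$ \emph{summable} if $\mu(\w)<\infty$.

Fix a universal oracle prefix-free machine $U$ with outputs in $\w$, and let
\[ m^X(y)=\sum_{U^X(\sigma)=y}2^{-|\sigma|},\qquad \Omega^X=m^X(\w). \]
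Up to multiplicative constants, $m^X$ equals $2^{-K^X}$ and bounds every summable function which is $X$-computably approximable from below. The real $\Omega^X$ is Martin-L\"of random relative to $X$, and $X\oplus\Omega^X\equiv_{\mathrm T}X'$.

For a binary string $\rho$, define $m^\rho$ and $\Omega^\rho$ in the same way, counting only those computations whose running time, oracle queries, input length and output are all less than $|\rho|$. Then $m^\rho(y)$ is a rational number computable from $\rho$ and $y$, it vanishes for $y\ge|\rho|$, and $\Omega^\rho\le1$. As $n$ grows, $m^{X\uh n}(y)$ increases to $m^X(y)$.

We quote three results. The second and third are needed only in connection with Theorem \ref{thm:sharp}.

\begin{fact}[\cite{KMS}]\label{fact:LK}
$B\le_{\LR}A$ if and only if $K^A\le K^B+O(1)$, that is, if and only if $m^B=O(m^A)$.
\end{fact}

\begin{fact}[\cite{BDNM}, relativised]\label{fact:solovay}
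Let $G\colon\w\to\w$ be $\halt$-computable, with $\sum_n2^{-G(n)}$ finite. This sum is Martin-L\"of random relative to $\halt$ if and only if $\liminf_n\,(G(n)-K^{\halt}(n))<\infty$.
\end{fact}

\begin{fact}[\cite{Miller,HNS}, relativised]\label{fact:weak}
If $B\leT\halt$ and $\liminf_x\,(K^B(x)-K^{\halt}(x))<\infty$, then $B$ is LR-hard.
\end{fact}

To obtain the last statement, relativise to $B$ Miller's theorem that sets which are weakly low for $K$ are low for $\Omega$. This makes $\Omega^B$ random relative to $\halt$. Since $\halt\leT B\oplus\Omega^B$, the set $\halt$ is a base for randomness relative to $B$. By \cite{HNS} it is then low for $K$ relative to $B$.

Next we distribute $\Omega^{\halt}$ over the true stages of an enumeration of $\halt$. Let $a_0,a_1,\dots$ be a computable enumeration of $\halt$ without repetitions, and let
\[ T_s=\{p\le s:(\forall t\in(p,s])\ a_t>a_p\},\qquad T=\{p:(\forall t>p)\ a_t>a_p\}. \]
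The set $T$ is infinite and $\Pi^0_1$. If $q\in T_s$, then $T_q=T_s\cap[0,q]$. Moreover,
\begin{equation}\label{eq:stack}
T\cap[0,s]\text{ is an initial segment of }T_s,\text{ and equals }T_s\text{ if }s\in T.
\end{equation}

Let $\zeta_p$ be the binary string $\{a_0,\dots,a_p\}\uh a_p$. The strings $\zeta_p$ for $p\in T_s$ form a chain, and those for $p\in T$ form a chain with union $\halt$. Let $d_p=m^{\zeta_p}-m^{\zeta_q}$, where $q=\max(T_p\setminus\{p\})$; if there is no such $q$, let $d_p=m^{\zeta_p}$. The \emph{weight} of $p$ is $w(p)=d_p(\w)$, a nonnegative rational computable from $p$. The sums telescope, giving
\[ \sum_{p\in T}d_p=m^{\halt},\qquad w(T)=\Omega^{\halt},\qquad w(T_s)\le1. \]
Let
\[ \tau(x)=w(T\cap[x,\infty)). \]
This is positive, because $\Omega^{\halt}$ is irrational. The restriction of $w$ to $T$ is summable and $\halt$-computable. So if $A$ is LR-hard, then by Fact \ref{fact:LK} there is an integer $C$ such that
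\begin{equation}\label{eq:cover}
w(p)<C\cdot m^A(p)\quad\text{for all }p\in T.
\end{equation}

The following lemma drives both of our lower bound constructions. It is a relative of the fact that random left-c.e.\ reals are not speedable \cite{MT}.

\begin{lemma}\label{lem:tail}
Let $\mu$ be summable. Let $\ell\colon\w\to\mathbb Q_{\ge0}$ and $r\colon\w\to\w$ be $\halt$-computable, and suppose that $\ell(x)\le\mu[x,r(x))$ for all $x$. Then $\ell(x)/\tau(x)\to0$.
\end{lemma}

\begin{proof}
Using $\halt$, compute $0=x_0<x_1<\cdots$ such that $r(x)\le x_{n+1}$ whenever $x<x_n$. Let $\delta_n=\max\{\ell(x):x_n\le x<x_{n+1}\}$. Then $\delta_n\le\mu[x_n,x_{n+2})$, so $\sum_n\delta_n<\infty$.

Let $q_n=w(T\cap[0,x_{n+1}))$, and let $c$ be a positive integer. The intervals $(q_n,q_n+c\delta_n)$ form a Solovay test relative to $\halt$, so only finitely many of them contain $\Omega^{\halt}$. Hence for almost all $n$, and all $x\in[x_n,x_{n+1})$,
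\[ \tau(x)\ge\tau(x_{n+1})=\Omega^{\halt}-q_n\ge c\delta_n\ge c\,\ell(x).\qedhere \]
\end{proof}

For Theorem \ref{thm:filter} we also need a normal form for LR-hardness.

\begin{definition}
A set $X$ is \emph{thick} if it is c.e., it is disjoint from $T$, and $w(\w\setminus X)<\infty$.
\end{definition}

\begin{lemma}\label{lem:thick}
A c.e.\ set is LR-hard if and only if it computes a thick set.
\end{lemma}

\begin{proof}
If $X\leT A$ is thick, then $\sum_{p\notin X}d_p$ is summable, is $A$-computably approximable from below, and bounds $m^{\halt}$. So $m^{\halt}=O(m^A)$.

Conversely, let $A$ be c.e.\ and LR-hard, and take $C$ as in \eqref{eq:cover}. Call a string $\rho$ \emph{good for $p$} if $w(p)<C\cdot m^\rho(p)$. At the first stage $s>p$ with $p\notin T_s$, look for the shortest $\rho\prec A_s$ of length at most $s$ which is good for $p$. If there is none, enumerate $p$ into $X$. If there is one, enumerate $p$ if we later see that $\rho\not\prec A$. Then $X\cap T=\emptyset$. For each $p\notin X$, some initial segment of $A$ is good for $p$, so $w(\w\setminus X)\le C$.

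To compute $X(p)$ from $A$, find $s>p$ such that either $p\notin T_s$, or some common initial segment $\rho$ of $A$ and $A_s$, of length at most $s$, is good for $p$. If $p\notin T_s$, then we know which string, if any, was chosen for $p$, and can compare it with $A$. If $p\in T_s$, and $p$ leaves at a later stage, then an initial segment of $\rho$ is chosen for it. So in this case $p\notin X$.
\end{proof}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

Let $\langle W_j\rangle$ list the c.e.\ sets. Write $c_s(n)=|W_{n,s}|$ and $c(n)=|W_n|\le\infty$. We enumerate a set $E$ which is computable from each LR-hard $W_j$. To make $E$ superhigh, we arrange that the finite values of $c$ have an $E$-c.e.\ trace with a computable bound.

\subsection{Towards the construction}

Each guess at $c(n)$ is represented by a follower $x$, which we would like to enumerate into $E$ once the guess is refuted. An oracle $W_j$ may forbid this by putting a \emph{lock} on $x$, which lasts until $W_j$ changes. Locks have a price. If $x$ has \emph{rank} $k$, then $W_j$ must exhibit mass $2^{j-k}$ of $m^{W_j}$ at or beyond $x$. Since $m^{W_j}$ has total mass at most $1$, only boundedly many followers for $n$ can be locked using disjoint portions of that mass.

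The usual minimal pair strategy would have two oracles take turns in locking $x$. We prevent this by working in rounds. Once all the locks of the current round are broken, the rank of $x$ drops by one, which doubles the price for the next round. After finitely many rounds no oracle can pay.

The danger is now to the reductions. If $x$ stays out of $E$ because of a lock held by $W_i$, then $W_j$ can learn that $x\notin E$ only by outbidding $W_i$. Here Lemma \ref{lem:tail} applies. The final prices were paid out of one summable function, so they are negligible compared with $\tau(x)$. An LR-hard oracle has mass proportional to $\tau(x)$ beyond $x$, and so it can outbid in all but finitely many cases.

\subsection{Construction}

Fix a computable pairing function such that $\langle n,s\rangle$ is increasing in $s$ and is at least $s$. For each $n$ we keep a finite increasing list of \emph{followers}, the \emph{$n$-list}, which is empty at first. A follower has a fixed \emph{label}, a current \emph{rank}, and a current finite set of \emph{locks}.

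A lock is a pair $(j,\rho)$. It is \emph{intact} at stage $s$ if $\rho\prec W_{j,s}$. Locks are intact when created. As $W_j$ is c.e., a lock which breaks is never intact again. A follower on the $n$-list is \emph{free} at stage $s$ if its label is less than $c_s(n)$ and none of its locks is intact.

At stage $s$, do the following for each $n\le s$.

\subsubsection*{Case 1} Some follower on the $n$-list is free. Let $x$ be the least one, and let $k$ be its rank. We \emph{act on} $x$. First remove all larger followers from the list. If $k=0$, remove $x$ as well, and enumerate it into $E$. If $k>0$, change the rank of $x$ to $k-1$ and discard its locks. Then for each $j<k$, give $x$ the lock $(j,\rho)$, where $\rho$ is the shortest string such that
\[ \rho\prec W_{j,s},\qquad|\rho|\le s,\qquad m^\rho[x,\infty)\ge2^{j-(k-1)}, \]
provided that there is such a string.

\subsubsection*{Case 2} No follower on the $n$-list is free. If no follower on the list has label $c_s(n)$, \emph{appoint} $\langle n,s\rangle$ at the end of the list, with label $c_s(n)$, rank $n$ and no locks. Otherwise do nothing.

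\subsection{Verification}

We act on a follower for $n$ at most $n+1$ times. While a follower is on its list, its predecessors on the list remain the same, as do their ranks and locks.

\begin{claim}\label{cl:length}
The $n$-list never has more than $N_n=2^{n+1}+1$ members.
\end{claim}

\begin{proof}
Suppose that at stage $s$ a follower is added to the list $x_1<\dots<x_h$. Each $x_i$ has label less than $c_s(n)$ and is not free, so it has an intact lock $(j_i,\rho_i)$. For $i<h$, this lock was created before $x_{i+1}$ was appointed, so $|\rho_i|\le x_{i+1}$. Thus the intervals $[x_i,|\rho_i|)$ are disjoint. Since ranks are at most $n$, the function $\sum_j2^{-j}m^{W_{j,s}}$ gives each of them mass at least $2^{-n}$. Its total mass is at most $2$, so $h\le2^{n+1}$.
\end{proof}

Call a follower \emph{clean} if neither it nor any of its predecessors belongs to $E$. Let $V_n$ be the set of labels of the clean followers ever appointed to the $n$-list. The sets $V_n$ are uniformly c.e.\ in $E$.

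\begin{claim}\label{cl:trace}
$|V_n|\le(n+2)^{N_n}$. If $c(n)$ is finite, then $c(n)\in V_n$.
\end{claim}

\begin{proof}
The \emph{signature} of a follower is the sequence of ranks of its predecessors when it is appointed. By Claim \ref{cl:length}, there are at most $(n+2)^{N_n}$ signatures for $n$. We show by induction on length that each belongs to at most one clean follower for~$n$.

Suppose that $x<x'$ are clean and have the same signature. Their immediate predecessors, if they have any, are clean and have equal signatures, and so coincide. Hence $x$ and $x'$ have the same predecessors, with the same ranks. So we did not act on any of these between the two appointments. But $x$ left the list before $x'$ took its position, and the only remaining way for it to leave is to enter $E$. This is a contradiction.

Now suppose that $c(n)$ is finite. Followers with label $c(n)$ are never free, and only finitely many followers for $n$ have smaller labels. So Case 1 occurs finitely often for $n$. After that, Case 2 ensures that a follower with label $c(n)$ is on the list for ever. So are its predecessors, and therefore it is clean.
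\end{proof}

\begin{claim}
$E$ is superhigh.
\end{claim}

\begin{proof}
The sets $V_n^-=\{a\in V_n:a<c(n)\}$ are uniformly c.e.\ in $E$. By Claim \ref{cl:trace}, $W_n$ is finite if and only if $|V_n^-|<|V_n|$. This is decided by the answers to the $\Sigma^0_1(E)$ questions ``$|V_n|\ge i$?'' and ``$|V_n^-|\ge i$?'' for $i\le(n+2)^{N_n}$. Thus the $\Sigma^0_2$-complete set $\{n:W_n\text{ is finite}\}$ is truth-table reducible to $E'$.
\end{proof}

Call a follower \emph{permanent} if it never leaves its list. Let $\ell(x)=2^{-k}$ if $x$ is a permanent follower with final rank $k$, and let $\ell(x)=0$ for all other $x$.

\begin{claim}\label{cl:small}
$\ell(x)/\tau(x)\to0$.
\end{claim}

\begin{proof}
The oracle $\halt$ computes $\ell$. It also computes a number $r(x)>x$ which bounds the lengths of the strings in all locks ever given to $x$. Let $\nu(x)=2^{-n}$ if $x$ is a permanent follower for $n$ with label $c(n)$, and let $\nu(x)=0$ otherwise. There is at most one such follower for each $n$. Hence
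\[ \mu=\nu+\sum_j2^{-j}m^{W_j} \]
is summable. By Lemma \ref{lem:tail}, it is enough to show that $\ell(x)\le\mu[x,r(x))$.

Let $x$ be a permanent follower for $n$. If its label is $c(n)$, then we never act on it, and $\ell(x)=\nu(x)$. Otherwise, one of its final locks $(j,\rho)$ is intact for ever. For if not, $x$ would become free, and we would either act on it again or remove it. So $\rho\prec W_j$, and
\[ \ell(x)\le2^{-j}m^\rho[x,\infty)\le\mu[x,r(x)).\qedhere \]
\end{proof}

\begin{claim}
If $W_j$ is LR-hard, then $E\leT W_j$.
\end{claim}

\begin{proof}
By \eqref{eq:cover}, $\tau(x)\le C\cdot m^{W_j}[x,\infty)$. So by Claim \ref{cl:small}, for almost all $x$,
\begin{equation}\label{eq:outbid}
m^{W_j}[x,\infty)>2^{j+1}\ell(x).
\end{equation}
We compute $E(x)$ for such $x$. We can decide whether $x$ is ever appointed, and if it is not, then $x\notin E$. If it is, use $W_j$ to search for a later stage $s$ at the end of which one of the following holds:
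\begin{enumerate}
\item $x$ has left its list; or
\item $x$ is on its list with some rank $k$, and there is a common initial segment $\rho$ of $W_j$ and $W_{j,s}$ with $|\rho|\le s$ and $m^\rho[x,\infty)\ge2^{j-(k-1)}$.
\end{enumerate}
The search halts: if $x$ is permanent, then (2) eventually holds by \eqref{eq:outbid}.

In case (1) we know whether $x\in E$. In case (2) we claim that $x\notin E$. Since $\Omega^\rho\le1$, we have $j<k$, and in particular $k>0$. Also, $\rho\prec W_{j,t}$ for all $t\ge s$. So the next action on $x$, if there is one, does not enumerate it, and gives it a lock $(j,\rho')$ with $\rho'\preceq\rho$. That lock never breaks, so $x$ is never free again.
\end{proof}

Theorem \ref{thm:bound} follows.

\section{Proof of Theorem \ref{thm:filter}}\label{sec:filter}

By Lemma \ref{lem:thick}, we have two tasks. Given thick sets $X_0$ and $X_1$, we must build a thick set $E$ computable from each. Given a thick set $E$, we must build a thick set $B<_{\mathrm T}E$.

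\subsection{A budget for the locks}

We begin with the first task, again using ranks and locks. This time we must bound the total weight of the numbers outside $T$ which are kept out of $E$. So we admit a lock only on the evidence of a stage at which that weight appears to be smaller than $w(T)$. The evidence can be misleading, since numbers may later turn out not to lie in $T$. By \eqref{eq:stack}, the error comes from a single gap of $T$, and Lemma \ref{lem:tail} shows that such gaps are light.

Let $S=\w\setminus(X_0\cap X_1)$, so that $w(S)<\infty$. Let $z^+$ be the least element of $T$ which is at least $z$. Apply Lemma \ref{lem:tail} with $\mu$ the restriction of $w$ to $S$, with $r(z)=z^+$, and with $\ell(z)=\mu[z,z^+)$. We find $z_0\in T$ such that for all $z\ge z_0$,
\begin{equation}\label{eq:gap}
2\,w(S\cap[z,z^+))\le\tau(z).
\end{equation}
Add the finite set $[0,z_0)\setminus T$ to both $X_0$ and $X_1$, and shrink $S$ accordingly. Then \eqref{eq:gap} holds for all $z$.

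\subsection{Construction}

Let $E_s$ be the set of numbers enumerated before stage $s$. For an integer $k$, a stage $y>p$ is a \emph{$k$-certificate for $p$} if
\begin{enumerate}
\item[(a)] $w(T_y\cap[p,\infty))\ge2^{-k}$; and
\item[(b)] $w\bigl([0,p]\setminus(T_y\cup E_y)\bigr)<w(T_y)$.
\end{enumerate}
A lock is now a pair $(i,y)$ with $i<2$. It is \emph{intact} at stage $s$ if $T_y\cap X_{i,s}=\emptyset$. Each number $p$ starts with rank $p$ and no locks.

At stage $s$ we act on every $p<s$ which is not in $T_s\cup E_s$ and has no intact lock. Let $k$ be the rank of $p$. If $k=0$, enumerate $p$ into $E$. Otherwise change its rank to $k-1$, and replace its locks by all the pairs $(i,y)$ such that $i<2$ and $y\le s$ is a $(k-1)$-certificate for $p$.

\subsection{Verification}

Clearly $E\cap T=\emptyset$. Let $G=\w\setminus(T\cup E)$. We act on each number finitely often. So each $p\in G$ has a final lock $(i,y)$ which never breaks. Here $y$ is a $k$-certificate for $p$, where $k$ is the final rank of $p$, and $T_y\subseteq S$.

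\begin{claim}\label{cl:budget}
For every $p$, $w(G\cap[0,p])<w(T)$. Hence $E$ is thick.
\end{claim}

\begin{proof}
We may assume that $p\in G$. Take $y$ as above, and let $Z=T_y\setminus T$. Each element of $G\cap[0,p]$ is either in $Z$ or outside $T_y\cup E_y$. So by (b),
\[ w(G\cap[0,p])<w(T_y)+w(Z)=w(T\cap[0,y])+2w(Z). \]
If $Z$ is empty, we are done. Otherwise let $z=\min Z$. By \eqref{eq:stack}, $T$ does not meet $[z,y]$. Thus $Z\subseteq S\cap[z,z^+)$, and by \eqref{eq:gap} the right-hand side is at most $w(T\cap[0,z))+\tau(z)=w(T)$.
\end{proof}

\begin{claim}
$E\leT X_i$ for both $i<2$.
\end{claim}

\begin{proof}
For $p\notin E$, let $k(p)$ be its final rank and let $\ell(p)=2^{-k(p)}$. For $p\in E$, let $\ell(p)=0$. Let $r(p)$ be the least number greater than $p$ and than every stage at which we act on $p$. Both $\ell$ and $r$ are $\halt$-computable. If $p\in T$, then $\ell(p)=2^{-p}$. If $p\in G$, then $\ell(p)\le w(S\cap[p,r(p)))$ by (a). So Lemma \ref{lem:tail} applies, with $\mu(p)=2^{-p}+w(S\cap\{p\})$. We conclude that $\tau(p)>2\ell(p)$ for almost all $p$.

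Given such a $p$, use $X_i$ to search for a stage $y$ such that either $p\in E_y$, or else $T_y\cap X_i=\emptyset$ and $y$ is a $(k-1)$-certificate for $p$, where $k$ is the rank of $p$ at the beginning of stage $y$.

To see that the search halts, suppose that $p\notin E$ and let $y\in T$ be large. Then $T_y=T\cap[0,y]$ is disjoint from $X_i$. Condition (a) holds for $k(p)-1$, because $\tau(p)>2\ell(p)$. In (b), the left-hand side has settled at $w(G\cap[0,p])$, while the right-hand side tends to $w(T)$. So (b) holds by Claim \ref{cl:budget}.

Suppose that the search returns $y$ with $p\notin E_y$. Since $w(T_y)\le1$, condition (a) gives $k>0$. So the next action on $p$, if there is one, gives it the lock $(i,y)$, which never breaks. Hence $p\notin E$.
\end{proof}

This proves that the LR-hard c.e.\ degrees form a filter.

\subsection{The filter is not principal}

Let $E$ be any thick set. It is LR-hard, and so not computable. Let $z_0,z_1,\dots$ enumerate $E$ computably and without repetitions, and now let $E_s=\{z_t:t<s\}$. We build $B\subseteq E$, writing $B_s$ for the set at the beginning of stage $s$.

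For all $e$ and $n$ we keep a \emph{slot} $(e,n)$, initially vacant. It can hold one interval $[x,v)$, given by its endpoints $x\le v$. The slot $(e,0)$ preserves a disagreement between $\Phi_e^B$ and $E$, and the other slots preserve agreements. Stage $s$ has three steps.
\begin{enumerate}
\item Vacate every slot holding an interval $[x,v)$ with $x>z_s$.
\item For each vacant slot $(e,n)$ with $e,n\le s$, call $[x,v)$ a \emph{candidate} if $x\le v\le s$, $x\le z_s$, $w([x,v)\setminus B_s)\le2^{-e-n}$, and:
\begin{itemize}
\item if $n=0$, then $\Phi_{e,s}^{B_s\uh v}(y)=0$ for some $y\in E_{s+1}$;
\item if $n>0$, then $x\ge n$ and $\Phi_{e,s}^{B_s\uh v}$ extends $E_{s+1}\uh x$.
\end{itemize}
If there are candidates, put one with the least $x$ into the slot.
\item Enumerate into $B$ every element of $E_{s+1}$ which lies in no held interval.
\end{enumerate}
An interval is \emph{permanent} if it is never removed from its slot.

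\begin{claim}\label{cl:freeze}
If $[x,v)$ is put into a slot at stage $s$ and stays there through stage $t$, then $B_{t+1}\uh v=B_s\uh v$.
\end{claim}

\begin{proof}
Numbers in $[x,v)$ are not enumerated during these stages. Let $p<x$ be in $E_{t+1}\setminus B_s$. Since $z_s,\dots,z_t\ge x$, we have $p\in E_s$. So $p$ lay in a held interval at the end of stage $s-1$. The left endpoint of that interval is below $x$, so it too is held through stage $t$.
\end{proof}

\begin{claim}
$B$ is thick, and $B\leT E$.
\end{claim}

\begin{proof}
Given $p$, the oracle $E$ finds $s$ such that $z_t>p$ for all $t\ge s$. If $p\in E\setminus B_s$, then $p$ lies in a held interval, and this interval is permanent. So $B(p)=B_s(p)$. We also see that $E\setminus B$ is covered by the permanent intervals. Each slot has at most one of these, so $w(E\setminus B)\le\sum_{e,n}2^{-e-n}<\infty$.
\end{proof}

\begin{claim}
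$E\not\leT B$.
\end{claim}

\begin{proof}
Suppose that $\Phi_e^B=E$. By Claim \ref{cl:freeze}, the slot $(e,0)$ has no permanent interval. Fix $x_0$ with $w([x_0,\infty)\setminus B)\le2^{-e}$, and $s_0\ge e$ such that $z_s\ge x_0$ for all $s\ge s_0$. From stage $s_0$ on, any held interval with left endpoint at most $x_0$ is permanent. We first prove:
\begin{itemize}
\item[$(*)$] there are no $s\ge s_0$ and $v\in[x_0,s]$ such that $w([x_0,v)\setminus B_s)\le2^{-e}$ and $\Phi_{e,s}^{B_s\uh v}(y)=0$ for some $y\in E_{s+1}$.
\end{itemize}
Suppose that there are. The slot $(e,0)$ is not vacant after step (1) of stage $s$, since otherwise $[x_0,v)$ would be a candidate and the slot would get a permanent interval. So it holds some $[x',v')$ with $x'>x_0$, chosen at a stage $s'<s$. By the minimality of $x'$, we have $w([x_0,v')\setminus B_{s'})>2^{-e}$. As $B_s\uh v'=B_{s'}\uh v'$, it follows that $v<v'$. Let $t>s$ be the stage at which $[x',v')$ is removed. Then $B_t\uh v=B_s\uh v$, so $[x_0,v)$ is a candidate at stage $t$. The slot then gets a permanent interval, a contradiction.

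Next, each slot $(e,n)$ with $n>0$ does get a permanent interval. Indeed, take $x\ge n$ with $w([x,\infty)\setminus B)\le2^{-e-n}$, and $v\ge x$ bounding the use of $\Phi_e^B\uh x$. If the slot is vacant at a sufficiently late stage, then $[x,v)$ is a candidate. The interval chosen then has left endpoint at most $x$, and is permanent.

Now we compute $E(y)$. Search for $n>\max\{y,x_0\}$ and a stage $s\ge s_0$ at the end of which the slot $(e,n)$ holds an interval $[x,v)$ with $w([x_0,v)\setminus B_{s+1})\le2^{-e}$. Permanent intervals have this property, so the search halts. If the interval found were removed at a stage $t>s$, then $z_t<x$, and Claim \ref{cl:freeze} would give $B_t\uh v=B_{s+1}\uh v$ and $\Phi_{e,t}^{B_t\uh v}(z_t)=0$. This contradicts $(*)$. So the interval is permanent, and since $y<x$ we have $E(y)=E_{s+1}(y)$. Thus $E$ is computable, which is false.
\end{proof}

Both parts of Theorem \ref{thm:filter} are now proved.

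\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

If $F-K^{\halt}$ does not tend to infinity, then every member of $\CC_F$ is LR-hard by Fact~\ref{fact:weak}. So assume that $F-K^{\halt}\to\infty$.

Replacing $F$ by $\min\{F,2K^{\halt}\}$ preserves the hypotheses and can only shrink $\CC_F$. After this replacement, $\CC_F$ has no computable member. This is because $\halt$ computes numbers $x_n$ with $K(x_n)\ge n$, and these satisfy $K^{\halt}(x_n)=O(\log n)$. It therefore suffices to build $A_0,A_1\in\CC_F$ meeting the requirements
\begin{description}
\item[$N_e$] if $\Phi_e^{A_0}=\Psi_e^{A_1}$ is total, then it is computable,
\end{description}
where $\langle\Phi_e,\Psi_e\rangle$ lists all pairs of Turing functionals.

We combine the usual minimal pair strategy with measure guessing on a tree, in the tradition of \cite{CGM,BM,Ng}. A strategy guesses that only a small weight $\delta$ of genuine coding requests lies beyond some point. It is then allowed to restrain weight $2\delta$. Strategies with wrong guesses may keep their restraints for ever, so the sum of $\delta$ over all guesses has to be small. The hypothesis on $F$ provides such a family of guesses.

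\subsection{The guesses}

\begin{lemma}\label{lem:guess}
There are a $\Pi^0_1$ set $R$, a computable $u\colon\w\to\mathbb Q_{>0}$ with $u(R)<\infty$, computable sequences of numbers $b_i\in\w$ and $\delta_i\in\mathbb Q_{>0}$, and sets $L(\epsilon)$ which are $\Pi^0_1$ uniformly in a rational $\epsilon>0$, such that:
\begin{enumerate}
\item[(a)] every c.e.\ set $A$ with $A\cap R=\emptyset$ and $u(\w\setminus A)<\infty$ is in $\CC_F$;
\item[(b)] $\sum_{i\in L(\epsilon)}\delta_i\le\epsilon$;
\item[(c)] $u(R\cap[b_i,\infty))\le\delta_i$ for some $i\in L(\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\Sigma^0_2$ set is, uniformly, the one-to-one projection of a $\Pi^0_1$ set: attach to each element its least witness, and the least stage by which all smaller witnesses are refuted. So there are a $\Pi^0_1$ set $R$ and a computable map $p\mapsto(x_p,k_p)$ which sends $R$ bijectively onto $\{(x,k):F(x)\le k\}$. Let $u(p)=2^{-k_p}$. Then $u(R)=2\sum_x2^{-F(x)}<\infty$. If $A$ is as in (a), the Kraft--Chaitin theorem relative to $A$ gives $K^A(x_p)\le k_p+O(1)$ for all $p\notin A$. So $A\in\CC_F$.

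Let $\Delta_p=k_p-K^{\halt}(x_p)$. By hypothesis, $\Delta_p\to\infty$ along $R$. With oracle $\halt$, we can recover $p\in R$ from $\Delta_p$ and a shortest $\halt$-description of $x_p$. Hence along $R$,
\[ k_p-K^{\halt}(p)\ge\Delta_p-2\log_2(2+|\Delta_p|)-O(1)\to\infty. \]
Let $p_0<p_1<\cdots$ list $R$. Then $K^{\halt}(n)=K^{\halt}(p_n)+O(1)$. By Fact \ref{fact:solovay}, applied to $G(n)=k_{p_n}$, the real $u(R)$ is not Martin-L\"of random relative to $\halt$.

So, uniformly in $\epsilon$, there is a $\Sigma^0_2$ set of nonempty rational open intervals, of total length at most $\epsilon$, one of which contains $u(R)$. Consider the triples $(q,q',b)$ such that $(q,q')$ is one of these intervals and $b$ is least with $u(R\cap[0,b))>q$. They form a $\Sigma^0_2$ set. Present it as the one-to-one projection of a $\Pi^0_1$ set $L(\epsilon)$. If $i$ projects to a triple $(q,q',b)$ with $q<q'$, let $b_i=b$ and $\delta_i=q'-q$. For other $i$, let $b_i=0$ and $\delta_i=1$. Then (b) holds, and an interval containing $u(R)$ gives (c).
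\end{proof}

Fix a decreasing computable approximation $\langle R_s\rangle$ of $R$.

\subsection{The tree}

A node $\alpha$ of even length has a \emph{budget} $\epsilon_\alpha$; the root has budget $1$. The outcomes of $\alpha$ are the numbers $i$ with $\delta_i\le\epsilon_\alpha$, in their natural order. For $\eta=\alpha\conc i$ we write $b_\eta=b_i$ and $\delta_\eta=\delta_i$. If $|\eta|=2e+1$, then $\eta$ works for $N_e$. It has two outcomes, with $\inff$ to the left of $\fin$, and each of its two children has budget $\delta_\eta/6$. Thus $\delta_\eta\le6^{-e}$. The letters $\eta$ and $\eta'$ always denote nodes of odd length.

A node is \emph{sound} if $i\in L(\epsilon_\alpha)$ for each of its initial segments $\alpha\conc i$ with $|\alpha|$ even. The unsound nodes form a c.e.\ set. By Lemma \ref{lem:guess}(b), going two levels down the tree reduces the total of the $\delta$'s of sound nodes by a factor of at least $3$. Hence
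\begin{equation}\label{eq:sums}
\sum_{\eta'\succ\eta,\ \eta'\ne\eta,\ \eta'\text{ sound}}\delta_{\eta'}\le\frac{\delta_\eta}2,\qquad\sum_{\eta\text{ sound}}\delta_\eta\le\frac32.
\end{equation}

A node $\eta\conc\inff$ has at most one \emph{restraint} at a time. This consists of a \emph{side} $d<2$ and a finite set $H$, with $u(H)\le2\delta_\eta$, whose elements are kept out of $A_d$.

\subsection{Construction}

Let $n_s(\nu)$ be the number of stages before $s$ at which the node $\nu$ was visited. At stage $s$, let $d=s\bmod2$. Drop the restraints of all nodes which are by now known to be unsound. Then visit the root and move down the tree as follows, stopping at length $s$ at the latest.

\subsubsection*{At a node $\alpha$ of even length} Visit $\alpha\conc i$ for the least outcome $i\le s$ such that $\alpha\conc i$ is not known to be unsound and, for $n=n_s(\alpha\conc i)$,
\[ n\equiv s\pmod2\qquad\text{and}\qquad u(R_s\cap[b_i,n))\le\delta_i. \]
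If there is no such $i$, stop.

\subsubsection*{At a node $\eta$ working for $N_e$} Let $n=n_s(\eta\conc\inff)$. Let $H(v)$ be the set of numbers in $[b_\eta,v)\setminus A_{1-d,s}$ which are not restrained on side $1-d$ by any node to the left of $\eta$. Suppose that $n\equiv s\pmod 2$, and that for some $v\le s$ we have $u(H(v))\le2\delta_\eta$ and
\[ \Phi_{e,s}^{A_{0,s}\uh v}(y){\downarrow}=\Psi_{e,s}^{A_{1,s}\uh v}(y){\downarrow}\quad\text{for all }y\le n. \]
Then take the least such $v$, visit $\eta\conc\inff$, and replace its restraint by $H(v)$ on side $1-d$. Otherwise visit $\eta\conc\fin$.

\subsubsection*{Enumeration} After stopping, drop the restraints of all nodes to the right of a visited node. Then enumerate into $A_d$ every $p\le s$ which is outside $R_s$ and is not restrained on side $d$.

\subsection{Verification}

A restraint is \emph{permanent} if it is never dropped or replaced. Only sound nodes have permanent restraints.

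\begin{claim}\label{cl:path}
There is an infinite path $f$ such that each $\gamma\prec f$ is sound and is visited at infinitely many stages of each parity, while nodes to the left of $\gamma$ are visited at only finitely many stages. For $\eta\prec f$ we have $u(R\cap[b_\eta,\infty))\le\delta_\eta$.
\end{claim}

\begin{proof}
We define $f$ by recursion. Suppose that $\alpha\prec f$ has even length, and take $i^*\in L(\epsilon_\alpha)$ as in Lemma \ref{lem:guess}(c). It is an outcome of $\alpha$, by Lemma \ref{lem:guess}(b). If $\alpha\conc i^*$ is visited only finitely often, then $i^*$ meets the conditions at all late visits to $\alpha$ of one parity. So in any case some $\alpha\conc i$ with $i\le i^*$ is visited infinitely often, and we take the least. Its visits alternate in parity, and it is sound. The bound on $u(R\cap[b_i,\infty))$ holds because $n_s(\alpha\conc i)\to\infty$ and $R\subseteq R_s$.

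Suppose that $\eta\prec f$. If $\eta\conc\inff$ is visited infinitely often, then its visits alternate in parity, and we take it. Otherwise almost every visit to $\eta$ is a visit to $\eta\conc\fin$, and we take that node.
\end{proof}

\begin{claim}\label{cl:waste}
Every $p\notin R\cup A_d$ belongs to a permanent restraint on side $d$ of some node to the left of $f$. Consequently $A_0,A_1\in\CC_F$.
\end{claim}

\begin{proof}
Since $u(p)>0$, there is $k$ such that no node of length greater than $k$ can restrain $p$. Let $\gamma=f\uh k$. The restraints of the nodes to the left of $\gamma$ eventually stop changing. Let $s\ge p$ be a later stage, of parity $d$, at which $\gamma$ is visited and $p\notin R_s$.

As $p$ is not enumerated at stage $s$, some node $\nu$ of length at most $k$ restrains it on side $d$ at the end of that stage. Nodes to the right of $\gamma$ then have no restraints, and initial segments of $\gamma$ have restraints only on side $1-d$. So $\nu$ is to the left of $\gamma$, and its restraint is permanent.

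By \eqref{eq:sums}, $u(\w\setminus A_d)\le u(R)+3$. Also $A_d\cap R=\emptyset$, so Lemma \ref{lem:guess}(a) applies.
\end{proof}

\begin{claim}
Each requirement $N_e$ is met.
\end{claim}

\begin{proof}
Suppose that $g=\Phi_e^{A_0}=\Psi_e^{A_1}$ is total, and let $\eta=f\uh(2e+1)$.

We first show that $\eta\conc\inff\prec f$. If not, this node is visited some finite number $n$ of times. Let $d=n\bmod2$. Its last visit, if any, was at a stage of parity $1-d$, so it has no permanent restraint on side $1-d$. Let $v$ bound the uses of both computations of $g\uh(n+1)$, and consider a late visit to $\eta$ at a stage of parity $d$.

Each $p\in H(v)\setminus R$ is then outside $A_{1-d}$. By Claim \ref{cl:waste}, it lies in a permanent restraint on side $1-d$ of a sound node $\nu$ to the left of $f$. There are only finitely many $p<v$, so we may assume that these restraints are already in place. By the definition of $H(v)$, the node $\nu$ is not to the left of $\eta$, and so it extends $\eta$. It is not $\eta\conc\inff$. Thus $\nu=\eta'\conc\inff$ for a sound proper extension $\eta'$ of $\eta$. By Claim \ref{cl:path} and \eqref{eq:sums},
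\[ u(H(v))\le\delta_\eta+2\cdot\frac{\delta_\eta}{2}=2\delta_\eta. \]
So $\eta\conc\inff$ is visited again, a contradiction.

Now fix a stage after which no node to the left of $\eta$ is visited, the restraints of such nodes do not change, and neither $A_0$ nor $A_1$ changes below $b_\eta$. Let $s<t$ be consecutive later visits to $\eta\conc\inff$, and let $d$, $n$ and $v$ be as at stage $s$. The restraint imposed at $s$ remains until $t$. Every number in $[b_\eta,v)\setminus A_{1-d,s}$ belongs either to that restraint or to a permanent one on side $1-d$. Hence $A_{1-d,t}\uh v=A_{1-d,s}\uh v$. So for each $y\le n$, the common value of the two computations at stage $t$ is the same as at stage $s$.

By induction this value is the same at all later visits to $\eta\conc\inff$, and therefore it is $g(y)$. So we can compute $g(y)$ by waiting for such a visit with $n\ge y$.
\end{proof}

The sets $A_0$ and $A_1$ thus form a minimal pair in $\CC_F$, as Theorem \ref{thm:sharp} asserts.

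\end{document}
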